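\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\sh}{\mathrm{sh}}

\title{Tame Information and the Decidability\\ of Distributed Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Distributed synthesis is undecidable in general, and decidable when information is ordered hierarchically. We determine the exact boundary for all finite game graphs, with any number of players, in which the environment has the option to pause. We call the information in a graph tame if its rigid epistemic models cannot grow without bound. Under tame information, synthesis is decidable and finite-state strategies suffice, for B\"uchi specifications combined with observable $\omega$-regular conditions. On every other graph with pauses, synthesis is undecidable already for reachability, and some B\"uchi specification requires infinite memory. We also show that the boundary itself is undecidable, and that it moves when arbitrary hidden $\omega$-regular conditions are allowed: for these, synthesis is undecidable on a tame graph with four positions.
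\end{abstract}

\section{Introduction}

The aim of synthesis is to derive a reactive system from its specification. For a single component, \citet{BL69} showed that this can be done automatically. For several components with different views of the run, the task becomes a game in which a team with imperfect information plays against Nature. Such games are undecidable \citep{PR79,PR90}. The basic question of the area is therefore which patterns of information admit an algorithm.

The classical answer is hierarchy. Synthesis is decidable if the players can be ordered so that each knows what the later ones know \citep{PR79,PR90,KV01}. For architectures with fixed links, \citet{FS05} proved that this answer is complete: an information fork makes the problem undecidable.

When the flow of information depends on the run, there are many more decidable cases. \citet{BMB18} allow the hierarchy to change along a play and, for observable winning conditions, to disappear for a while. They also propose to study hierarchies that hold only at runtime. \citet{BM17} replace hierarchy by recurring common knowledge of the state. A general sufficient condition is due to \citet{BKP11}: a game with an observable winning condition can be solved if its unfolding into epistemic models is finite up to homomorphic equivalence. \citet{BMR16} extend this approach to hidden conditions by means of progress measures. Necessary and sufficient conditions have been found for two processes that exchange their full histories over unreliable links, by \citet{BBBFS22} and by \citet{BBFGNS26}. Those models have unbounded messages and are incomparable to the one studied here. For general game graphs, no counterpart to the information-fork theorem has been available.

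In this paper, we prove such a counterpart. We fix a game graph, which describes how information flows, and let the specification vary. The only assumption is that Nature may pause, that is, leave the position unchanged for a round. We show that synthesis is decidable if, and only if, the graph yields \emph{tame} information. This is a combinatorial condition which does not mention specifications. It is also equivalent to the sufficiency of finite-state strategies. Pauses can be added to any graph without affecting tameness, so the tame graphs form the largest decidable class that is closed under adding pauses.

The decidable side covers B\"uchi specifications on hidden events, together with observable $\omega$-regular conditions. Its proof adapts the construction of \citet{BKP11}. The main contribution is the converse, which shows that this construction is complete: on a graph with pauses, if any algorithm solves the synthesis problem, then the epistemic unfolding does.

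The usual undecidability proofs draw a computation on a known pattern of indistinguishable histories, such as a grid or a path. Here we know only that some models grow, and we are given neither a pattern nor a rule that produces them. Moreover, a specification constrains all plays and cannot demand that some play exist. We overcome this by turning each rigid epistemic model into a computer with linear memory. During a pause, this computer verifies that the next model is a computer as well.

Finally, we establish two limits of the characterisation. Firstly, tameness is undecidable, so the frontier has no effective description, unlike the one for fixed architectures. Secondly, the restriction on winning conditions cannot be dropped. We give a tame graph with two players and four positions on which synthesis is undecidable for hidden $\omega$-regular conditions. In particular, the observability hypothesis of \citet{BKP11} cannot simply be omitted.

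\section{Preliminaries}

\subsection{Games on graphs}

We follow the model of \citet{BMB18}. Each player $i\in\{1,\dots,n\}$ has finite sets $A^i$ of actions and $B^i$ of observations, and $A$ is the set of action profiles. A \emph{game graph} $G=(V,E,\beta)$ has a finite set $V$ of positions with an initial position $v_0$, moves $E\subseteq V\times A\times V$, and observation functions $\beta^i:V\to B^i$. Every position has an outgoing move for every action profile. In each round, the players choose actions, Nature chooses a matching move, and each player observes its target. A \emph{play} is an infinite path $v_0v_1\dots$ and a \emph{history} is a finite one. Two histories are \emph{indistinguishable} to player~$i$, written $\pi\sim^i\pi'$, if they yield the same sequence $\beta^i(v_1)\beta^i(v_2)\dots$

The graph \emph{admits pauses} if there is an action profile $\bar a$ with $(v,\bar a,v)\in E$ for all $v$. To any graph $G$ we can add public pauses. The resulting graph $G^\circ$ has positions $V\times\{0,1\}$ and starts at $(v_0,0)$. Each move of $G$ flips the second component, every position has a loop for every action profile, and player~$i$ observes $(\beta^i(v),b)$ at $(v,b)$.

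\subsection{Specifications}

As in distributed architectures, the players also emit \emph{control} signals, which affect neither moves nor observations. A \emph{specification} over $G$ consists of a finite control alphabet $C^i$ for each player and an $\omega$-regular winning condition. The condition reads, in each round, the actions, the controls and the new position. A \emph{strategy} of player~$i$ maps his observation sequences to $A^i\times C^i$. It is \emph{finite-state} if a Moore machine implements it. A \emph{solution} is a strategy profile under which every play is winning. The \emph{synthesis problem over $G$} asks whether a given specification has a solution.

A \emph{B\"uchi specification} is given by a deterministic B\"uchi automaton, whose state may be hidden from all players. It is a \emph{reachability specification} if the only accepting state is a sink. An \emph{observable condition} requires that $\gamma(v_1)\gamma(v_2)\dots$ belong to a given $\omega$-regular language, where $\gamma(v)$ is a finite-valued attribute determined by $\beta^i(v)$, for each player~$i$.

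\subsection{Epistemic models}

A \emph{model} $K$ is a finite nonempty set of \emph{worlds}, with a position $v(x)$ for each world $x$ and an equivalence $\sim^i$ for each player. The classes of $\sim^i$ are the \emph{$i$-cells}. We regard cells of different players as distinct, even if they contain the same worlds. A \emph{chain} is a sequence of distinct cells in which consecutive cells intersect. The model is \emph{connected} if any two cells are joined by a chain. A \emph{submodel} is a nonempty subset with the induced structure.

A \emph{decision rule} $\alpha$ assigns an action profile to each world so that $\alpha^i$ is constant on $i$-cells. The \emph{update} of $K$ is the model
\[
K\otimes\alpha=\{(x,v)\mid (v(x),\alpha(x),v)\in E\},
\]
in which $(x,v)$ has position $v$, and $(x,v)\sim^i(y,w)$ if $x\sim^i y$ and $\beta^i(v)=\beta^i(w)$.

A \emph{scenario} is a sequence $K_0,K_1,\dots$ where $K_0$ consists of one world at $v_0$, and each $K_{t+1}$ is a connected submodel of an update of $K_t$. Reading $(x,v)$ as the history $xv$, we may view the models of a scenario as sets of histories that follow one strategy profile, with their actual indistinguishability relations.

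\section{Tame Information}

\subsection{The characterisation}

An \emph{endomorphism} of a model is a map $K\to K$ that preserves every $\sim^i$. If it is not injective, it allows the players to treat some worlds like others.

\begin{definition}
A model is \emph{$c$-rigid} if its worlds can be coloured with $c$ colours so that every colour-preserving endomorphism is injective. A game graph yields \emph{tame} information if, for every $c$, there is a bound on the size of the models in all scenarios that consist of $c$-rigid models. Otherwise it yields \emph{wild} information.
\end{definition}

We also call the graph itself tame or wild. Our main result is the following.

\begin{theorem}\label{thm:main}
For a game graph $G$ that admits pauses, the following are equivalent.
\begin{enumerate}[(i)]
\item $G$ yields tame information.
\item Synthesis over $G$ is decidable for reachability specifications.
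\item Synthesis over $G$ is decidable for B\"uchi specifications in conjunction with observable conditions.
\item Every B\"uchi specification that has a solution over $G$ has a finite-state solution.
\end{enumerate}
If they fail, the problem in (ii) is $\Sigma^0_1$-complete. The implications from (i) hold without pauses, with one algorithm for all tame graphs.
\end{theorem}

Adding pauses does not affect tameness. Every scenario of $G$ is, up to isomorphism, a scenario of $G^\circ$. Conversely, the histories in a connected model of $G^\circ$ all pause in the same rounds, and a pause only passes to a submodel. Keeping the last model of each stretch of pauses therefore gives a scenario of $G$ with the same final model. Hence Theorem~\ref{thm:main} implies the following.

\begin{corollary}
Let $\mathcal C$ be a class of game graphs closed under $G\mapsto G^\circ$. Reachability synthesis is decidable for the graphs in $\mathcal C$ if, and only if, all of them are tame.
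\end{corollary}

\subsection{Rigid models as trees}\label{sec:trees}

Fix a connected $c$-rigid model $K$ and a colouring that witnesses rigidity. We arrange its worlds and cells, jointly called \emph{nodes}, in a rooted tree $T$. Take a depth-first search tree of the graph on cells in which intersecting cells are adjacent. The $n$ cells of a world are pairwise adjacent, so they lie on one branch. Attach the world as a leaf below the deepest of them. Every cell then has a world among its descendants.

The \emph{label} of a cell is its depth. The \emph{label} of a world consists of its depth, its colour, and the depth of its $i$-cell for each $i$. We write $T_x$ for the subtree at $x$. A \emph{folding} of $x$ into $y$ is a label-preserving map $T_x\to T_y$ that sends $x$ to $y$ and children to children.

\begin{lemma}\label{lem:fold}
No node can be folded into one of its siblings.
\end{lemma}

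\begin{proof}
Suppose that $g$ folds $x$ into a sibling, and extend $g$ by the identity outside $T_x$. Then $g$ preserves labels and commutes with the parent map. The $i$-cell of a world $w$ is its ancestor at the depth given in the label. So $g$ sends the $i$-cell of $w$ to the $i$-cell of $g(w)$, and thus restricts to a colour-preserving endomorphism of $K$. Its image misses the worlds in $T_x$, contradicting rigidity.
\end{proof}

The next lemma is a variant of the finiteness of cores of bounded tree-depth \citep{NO06}.

\begin{lemma}\label{lem:chains}
The size of a connected $c$-rigid model is bounded in terms of $n$, $c$, and the length of its longest chain.
\end{lemma}

\begin{proof}
The longest chain bounds the height of $T$, and hence the number of labels. By Lemma~\ref{lem:fold}, siblings carry non-isomorphic labelled subtrees. Induction from the leaves bounds the number and size of these subtrees.
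\end{proof}

\subsection{Hierarchies and beyond}

Say that $G$ yields \emph{runtime hierarchical} information if, among the histories that follow any one strategy profile, intersecting cells are always comparable by inclusion. This covers the static and dynamic hierarchies of \citet{BMB18}. It also covers pipelines, where the order emerges only once strategies are fixed.

\begin{proposition}
Runtime hierarchical information is tame.
\end{proposition}

\begin{proof}
In a model of a scenario, intersecting cells are nested. Any connected family of cells therefore has a member that contains all others. Deleting it lowers by one the number of members to which a world can belong. By induction, chains have fewer than $2^n$ cells, and Lemma~\ref{lem:chains} applies.
\end{proof}

Tameness also permits lasting and unbounded incomparability.

\begin{example}
Nature sends private bits to player~1, publicly announces a switch at a time of its choice, and then sends private bits to player~2 forever. The cells of the two players form arbitrarily large complete bipartite graphs, so there are arbitrarily long chains. Yet the graph is tame. Consider a scenario of $c$-rigid models. Before the switch, player~2 has one cell, so Lemma~\ref{lem:chains} gives a bound $b$ on the size. Afterwards the cells of player~1 no longer split, so he has at most $b$ of them. Chains then have at most $2b+1$ cells, and the lemma applies again.
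\end{example}

\subsection{Synthesis under tame information}

We combine the unfolding of \citet{BKP11} with the breakpoint construction of \citet{MH84}.

\begin{theorem}\label{thm:tame}
There is an algorithm that, given a tame graph, a B\"uchi specification and an observable condition, decides whether they have a common solution. If so, it constructs a finite-state one.
\end{theorem}

\begin{proof}
Let $Q$ be the state set of the B\"uchi automaton. We colour each world by its position, a state in $Q$, and a bit saying whether it is \emph{pending}. Consider the following game of perfect information. It starts at $K_0$, whose world carries the initial state and is not pending.

At a coloured model $K$, Synthesiser chooses a decision rule, extended with controls that are likewise constant on cells. In the update, the states are advanced by the automaton. A world $(x,v)$ is pending if its state is not accepting, and either $x$ is pending or no world of $K$ is. Nature chooses a connected component of the update. We fix a colour-preserving endomorphism $e$ of this component with an image of least size, and continue from that image. Synthesiser wins if infinitely many models have no pending world and the observable condition holds. The latter makes sense because $\gamma$ is constant on each component.

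Each image is connected, and it is rigid under its colouring by minimality. So every play of this game is a scenario of $2|V||Q|$-rigid models. By tameness, only finitely many coloured models are reachable up to isomorphism, and exhaustive search finds them all. Finite games with $\omega$-regular conditions are effectively solvable with finite-state strategies \citep{BL69}. It remains to compare the two games.

Suppose that Synthesiser has a finite-state winning strategy. Each player stores its memory state, the current model, and one of his cells, and acts as the chosen rule prescribes on that cell. His next observation selects a cell of the update. This cell determines the component, and $e$ maps it into a cell of the next model. By induction along any play, all players hold the same model, and their cells are those of a world that carries the actual position and automaton state. Between two models without pending worlds, the actual run must visit an accepting state, since otherwise this world would become and remain pending. The observable attribute is also tracked correctly. So we have a finite-state solution.

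Conversely, let $s$ be a solution. Synthesiser views worlds as histories and plays the rules given by $s$. In a resulting sequence of models, every history extends one in the preceding model. By K\"onig's lemma, some play that follows $s$ passes through all of them, so the observable condition holds. Suppose that from some round on, every model has a pending world. From then on, pending worlds extend pending worlds. K\"onig's lemma gives a play that follows $s$ and eventually avoids the accepting states, a contradiction.
\end{proof}

\section{Computing on Epistemic Models}\label{sec:computing}

While Nature pauses, the epistemic model stays fixed and the players can use their controls to compute on it. We first study this form of computation in isolation.

\subsection{Set programs}

A \emph{set program} is a finite nondeterministic flow chart with finitely many registers, each holding a set of worlds of a model. Its edges carry instructions of three kinds:
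\begin{enumerate}[(1)]
\item assign to a register a Boolean combination of registers and of the sets $Q_v=\{x\mid v(x)=v\}$;
\item assign to a register an arbitrary union of $i$-cells;
\item assert that a register is empty, aborting the run if it is not.
\end{enumerate}
A run halts when it reaches a designated location. A routine \emph{computes} a value if it has a halting run and all halting runs return that value. It \emph{chooses} from a set if its halting runs return exactly the members of that set.

We store a set of nodes in $n+1$ registers, one for its worlds and one for the union of its $i$-cells, for each $i$. Inclusion and disjointness can be asserted. If a register is known to hold a singleton $\{x\}$, we can decide whether $x\in X$ by guessing the answer and asserting it. However, there is no instruction to test that a set is nonempty, or that it has at most one element. The following theorem recovers both abilities from a constant number of read-only registers, which we call \emph{advice}.

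\begin{theorem}\label{thm:enum}
For all $n$ and $c$ there is a set program $\Pi$ with the following property. Every connected $c$-rigid model can be given advice under which $\Pi$ computes, on singleton arguments, a cyclic permutation of all nodes.
\end{theorem}

The rest of this section proves the theorem. Fix a model and its tree $T$ as in Section~\ref{sec:trees}. All constants depend only on $n$ and $c$.

Let the \emph{spine} $S$ be a path from the root to a leaf that always proceeds to a child with a largest subtree, as in the heavy paths of \citet{ST83}. A \emph{twig} is a subtree whose root is outside $S$ and has its parent in $S$. Twig roots of equal depth are siblings.

The advice includes the colour classes, the root and the spine. For each world, it says which of its cells is its parent. For all $i,j$, it includes the set $R_{ij}$ of worlds whose $j$-cell is a child of their $i$-cell. This gives four basic operations.

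\begin{enumerate}[(B1)]
\item \emph{Choose any set of nodes.} Sets of cells are chosen by instruction~(2). By rigidity, a world is determined by its colour and its cells. So every set of worlds can be accumulated in a loop, from intersections of a colour class with unions of cells.

\item \emph{Compute the set $\ch(X)$ of children of nodes in $X$.} The worlds whose $i$-cell lies in $X$ are given by the representation of $X$, and this yields the worlds in $\ch(X)$. For the cells, guess a set $Y$ without the root. Assert for all $i,j$ that a world in $R_{ij}$ has its $j$-cell in $Y$ exactly if its $i$-cell is in $X$. Every tree edge between cells is witnessed by some world, so this determines $Y$.

\item \emph{Check labels.} Iterating $\ch$ from the root produces the \emph{layers} of nodes of equal depth. By choosing layers and a colour, we can assert that a set is \emph{uniform}, meaning that all its nodes have the same label. By running through the layers, we can compare the labels of two given nodes lexicographically.

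\item \emph{Move along the spine.} The successor of a spine node $p$ is $\ch(\{p\})\cap S$. Its predecessor is found by walking down from the root.
\end{enumerate}

\subsection{Shapes}

The \emph{shape} of a vertex $x$ in a finite rooted tree is the word $\sh(x)=1u_1\dots u_k0$, where $u_1\ge\dots\ge u_k$ are the shapes of its children in lexicographic order. It determines the unlabelled subtree at $x$ and has twice its size. No shape is a proper prefix of another, so shapes compare as their lists $u_1,\dots,u_k$ do. This is the nested multiset order of \citet{DM79}. In particular, a shape decreases if some entries of its list are each replaced by any number, possibly zero, of smaller shapes: the largest replaced entry loses an occurrence, and all larger entries remain.

\begin{lemma}\label{lem:cover}
Let $f$ map a union of subtrees of $T$ into a finite forest, sending children to children. Suppose that nodes with the same image have the same label. Then $\sh(x)\le\sh(f(x))$ for all $x$ in the domain. If equality holds, then $f$ maps $T_x$ isomorphically onto the subtree at $f(x)$, and no sibling of $x$ has the image $f(x)$.
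\end{lemma}

\begin{proof}
We use induction on the height of $f(x)$. Let $\tau$ be a child of $f(x)$. By hypothesis, either all children of $x$ mapped to $\tau$ have smaller shape than $\tau$, or exactly one child is mapped to $\tau$ and its subtree is mapped isomorphically. If the first case occurs for some $\tau$, then $\sh(x)<\sh(f(x))$. Otherwise $f$ is an isomorphism on $T_x$. In that case, if a sibling $y$ had the same image, then $(f|_{T_x})^{-1}\circ f$ would fold $y$ into $x$, contradicting Lemma~\ref{lem:fold}.
\end{proof}

\subsection{Enumerating twigs}

We next enumerate a union of twigs with the help of an auxiliary Turing tape. The tape may be far too short to describe all the twigs.

\begin{lemma}\label{lem:zone}
For every constant $\kappa$ there is a routine with the following property. Let $M\ge1$, and let $Z$ be a nonempty union of at most $2^{\kappa M}$ twigs with at most $\kappa M$ nodes each. Given $Z$, suitable advice on $Z$, and a suitably initialised tape of length $O(M)$, the routine has a halting run, and every halting run visits the nodes of $Z$ one at a time in the same order. Whenever it accesses the tape, its working registers hold only subsets of $Z$.
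\end{lemma}

\begin{proof}
Let $\sigma_1>\dots>\sigma_k$ be the shapes of the twigs in $Z$. Let $Y_j$ be the union of the $m_j$ twigs of shape $\sigma_j$, and let $Z_j=Y_j\cup\dots\cup Y_k$. In the first two steps, we assume that $Z_j$ is in a register and that $\sigma_j$ and the binary numeral of $m_j$ are on the tape.

\medskip\noindent\emph{Step 1: choosing a node of $Y_j$.}
A \emph{scan} processes a sequence of trees. It begins with $m_j$ copies of the tree of shape $\sigma_j$. It continues with any number of guessed trees of smaller shape and at most $\kappa M$ vertices each. Only the current tree is kept on the tape. For each vertex $\tau$, in preorder, the scan chooses a set $X_\tau\subseteq Z_j$ and asserts the following:
\begin{itemize}
\item $X_\tau$ is uniform and disjoint from all earlier sets;
\item if $\tau$ is a root, then $X_\tau$ consists of twig roots;
\item if $\tau$ has parent $\tau'$, then $X_\tau\subseteq\ch(X_{\tau'})$.
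\end{itemize}
At the end, it asserts that the chosen sets cover $Z_j$. One register holds the union of the earlier sets. Another holds the union of the most recent sets chosen at each depth of the current tree. We retrieve $X_{\tau'}$ from it by intersecting with $\ch^d(R)$, where $R$ is the set of twig roots in $Z$ and the depth $d$ of $\tau'$ is counted on the tape.

A halting scan exists: process the actual twigs, using singletons. Conversely, take any halting scan, and let $f$ send each node of $Z_j$ to the vertex whose set contains it. Lemma~\ref{lem:cover} applies to $f$. A twig of shape $\sigma_j$ cannot go to a tree of smaller shape, so it is mapped isomorphically onto one of the first $m_j$ trees. No other twig goes to that tree, because the two roots would have equal depth and so be siblings. There are $m_j$ twigs of shape $\sigma_j$, so they occupy all of the first $m_j$ trees. Hence the sets chosen for these trees are exactly the singletons of $Y_j$. The use of a known count to exclude false guesses follows \citet{Imm88} and \citet{Sze88}.

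Thus a scan computes $Y_j$, and by recording one of these singletons it chooses a node of $Y_j$. Now we can decide whether a subset of $Y_j$ is empty: either assert that it is, or choose a node and assert that it belongs to the set. Likewise, we can find the parent of a node within a twig, and loop over a set by marking the nodes already treated.

\medskip\noindent\emph{Step 2: ordering $Y_j$.}
Different scans may list $Y_j$ differently, so we need a canonical order. We use a recursive comparison in the style of \citet{Lin92}. Define a total preorder on nodes, by induction from the deepest layer. Nodes with different labels are ordered by label. For nodes $x,y$ with equal labels, take the greatest equivalence class that occurs among the children of exactly one of them, and declare that node the greater. If there is no such class, $x$ and $y$ are equivalent. Equivalent nodes fold into each other. By Lemma~\ref{lem:fold}, the preorder is therefore linear on each set of siblings, and also on the twig roots.

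To compare distinct nodes $x,y\in Y_j$ with equal labels, call a child of either node \emph{unmatched} if it is equivalent to no child of the other. Then $x<y$ exactly if some unmatched child of $y$ exceeds all unmatched children of $x$. This test takes a fixed number of nested loops, whose recursive calls compare a child of $x$ with a child of $y$. A suspended call stores its control state as a mark on $x$, and its loop variables as marks on the children of $x$ and $y$. Suspended calls concern different depths, so a fixed number of registers holds the entire stack. To return from a call, we pass to the two parents.

Using this comparison, we traverse the twigs of $Y_j$ in preorder, taking roots and siblings in increasing order. This traversal does not depend on any choices.

\medskip\noindent\emph{Step 3: passing from $Y_j$ to $Y_{j+1}$.}
Let $d_j$ be the word consisting of $\sigma_j$ and the numeral of $m_j$, with separators. Its length is $O(M)$ and also $O(|Y_j|)$. Let $L=\max_j|d_j|$, and consider the word $d_1\dots d_k$ followed by blanks. Its first $L$ symbols form the initial content of a queue on the tape. The next $|d_1|$ symbols are stored as advice on $Y_1$, in the order of Step~2. The next $|d_2|$ symbols are stored on $Y_2$, and so on. Each node holds a bounded number of symbols.

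Stage $j$ begins with $Z_j$ in a register and with $L$ symbols in the queue, starting with $d_j$. The routine traverses $Y_j$ and appends the symbols stored there to the queue. Then it deletes $d_j$ from the queue and $Y_j$ from the register. This establishes the invariant for stage $j+1$. It stops when the queue begins with a blank.

The only sets outside $Z$ are temporary values within (B1)--(B3), and these operations do not access the tape.
\end{proof}

\subsection{Eliminating the tape}

We now cut the model into zones, so that each zone can serve as the tape for the next.

\begin{lemma}\label{lem:partition}
There is a constant $\kappa$ such that the nodes can be partitioned into nonempty \emph{zones} $D_0=S,D_1,\dots,D_r$ with the following properties. For $j\ge1$, the zone $D_j$ is a union of at most $2^{\kappa|D_{j-1}|}$ twigs with at most $\kappa|D_{j-1}|$ nodes each. With suitable advice, a routine can compute from any zone the next and the previous one.
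\end{lemma}

\begin{proof}
Let $U_0=S$. Cut the spine into consecutive segments, starting at the leaf. Let $U_j$ be the union of the twigs attached to the $j$-th segment, and let $N_j=|U_0|+\dots+|U_j|$. We end the $j$-th segment as soon as $|U_j|\ge N_{j-1}$. The last segment may fall short, and we omit its set if it is empty.

Fix $j\ge1$ and put $M=|U_{j-1}|$, so that $|S|\le N_{j-1}\le2M$. A twig of $U_j$ attached at $p$ is no larger than the subtree at the spine child of $p$. That subtree has at most $N_{j-1}$ nodes from $U_0,\dots,U_{j-1}$ and fewer than $N_{j-1}$ from $U_j$. So the twig has at most $4M$ nodes, all of depth at most $6M$. By Lemma~\ref{lem:fold}, distinct twigs are non-isomorphic as labelled trees. Hence $U_j$ has at most $2^{O(M^2)}$ twigs.

If $U_j$ has at most $2^{M+1}$ twigs, it forms one zone. Otherwise it forms two: first its $2^M$ smallest twigs, then the rest. The second zone contains at least half of the nodes of $U_j$. Thus the first or only zone of $U_j$ is preceded by a zone with at least $M/2$ nodes, and a second zone is preceded by one with at least $2^M$ nodes. In both cases the required bounds hold.

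The advice marks the ends of segments, the segments that give two zones, and the nodes in the first of these two. By (B4) we can move between segments. The union of the twigs attached to a segment $I$ is the unique solution of $X=\ch(I\cup X)\setminus S$, so we can guess it and assert the equation. A zone is specified by a spine node and one bit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:enum}]
We define recursive procedures $\Pi_j$ that compute the first node of $D_j$, or the successor of a given node in $D_j$, and report when that node is the last. For $D_0$ we use (B4). For $j\ge1$ we run the routine of Lemma~\ref{lem:zone} with $M=|D_{j-1}|$. Its tape is stored on $D_{j-1}$, with a bounded number of symbols per node, in the order given by $\Pi_{j-1}$. Each call of $\Pi_j$ first initialises this tape from advice on $D_{j-1}$. The head is a singleton. It moves right by a call of $\Pi_{j-1}$, and left by searching from the first node.

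All procedures have the same code, except $\Pi_0$, and they share a fixed set of registers. While $\Pi_j$ is suspended, its data are subsets of $D_j$, its tape lies on $D_{j-1}$ in separate registers, and its control state is recorded by adding $D_j$ to one of finitely many registers. At most one call of each $\Pi_j$ is active at a time, and the zones are disjoint. So if every assignment is restricted to the appropriate zone, the calls do not interfere. Lemma~\ref{lem:partition} lets us update the current zone on calls and returns, and reading back a control state is possible because zones are nonempty.

By induction on $j$, each $\Pi_j$ is correct. The program $\Pi$ locates the zone of its argument and concatenates the orders of the zones cyclically.
\end{proof}

\section{Wild Information}

Fix a wild graph $G$ that admits pauses. Fix $c$ such that scenarios of $c$-rigid models reach arbitrarily large models, and let $\Pi$ be the program of Theorem~\ref{thm:enum}. We may assume that $\Pi$ starts by clearing its working registers.

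\subsection{Certified moves}

Call advice for a connected model \emph{good} if, under it, $\Pi$ computes a cyclic permutation of the nodes, and one further advice register holds a single node. Every connected $c$-rigid model has good advice.

With good advice on a model with $N$ nodes, a set program can simulate any nondeterministic Turing machine that uses space $O(N)$. The nodes, listed from the distinguished one, serve as tape cells. The input of the machine is the incidence matrix of worlds and cells, together with positions and register contents. Its input head is represented by a pair of singletons. The machine can also write tracks of its tape to registers.

A \emph{proposal} on $K$ consists of a decision rule $\alpha$, a subset $K'\subseteq K\otimes\alpha$, and advice for $K'$. Since $K'\subseteq K\times V$, a proposal fits into a fixed number of registers on $K$. It is \emph{valid} if $K'$ is a connected submodel and its advice is good.

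\begin{lemma}\label{lem:valid}
There is a routine that, given good advice on $K$, chooses from the set of valid proposals.
\end{lemma}

\begin{proof}
It suffices to recognise valid proposals in nondeterministic space $O(N)$. The conditions on $\alpha$ and $K'$ are easily checked in linear space. A configuration of $\Pi$ on $K'$ takes $O(N)$ bits, and one step can be checked in linear space. So the question whether $\Pi$ has a halting run with a given argument and result is in nondeterministic linear space. This class is closed under complement \citep{Imm88,Sze88}, so we can certify negative answers too. Goodness is then checked by asking this question for all singleton arguments and all results, and following the resulting map around its cycle.
\end{proof}

We extend set programs by an instruction \emph{move}. It replaces $K$ by the model $K'$ of the proposal held in designated registers. A world $(x,v)$ inherits the register bits of $x$, after which the new advice can be installed by instructions of kind~(1). We consider only \emph{safe} programs: they start on $K_0$ with good advice, move only on proposals chosen by Lemma~\ref{lem:valid}, and then install the proposed advice. Throughout any run of such a program, the model is connected and its advice is good. A safe program can follow any scenario of $c$-rigid models.

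\subsection{From programs to specifications}\label{sec:spec}

We translate a safe program into a deterministic automaton. Each control signal names an edge of the flow chart and carries one bit. The automaton stores the program location, the current position, and one bit per register. It also has two sinks, an accepting sink $\top$ and a rejecting sink $\bot$. In each round, it goes to $\bot$ if one of the following happens:
\begin{itemize}
\item the players do not all name the same edge leaving the current location;
\item the edge asserts that a register is empty, and the bit of this register is set;
\item the action profile is not the prescribed one, which is $\alpha(x)$, as recorded in the register bits, for a move, and $\bar a$ otherwise.
\end{itemize}
Failing that, it goes to $\top$ if the program halts or if Nature deviates. Nature deviates on a move by choosing a successor that the register bits exclude from $K'$. It deviates on any other instruction by changing the position. In all remaining cases, the automaton updates its location and bits according to the instruction. For instruction~(2), it uses the bit supplied by player~$i$.

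Given a strategy profile, call a history \emph{active} if it follows the profile and has reached neither sink.

\begin{lemma}\label{lem:runs}
If no history that follows a profile reaches $\bot$, then there is a halting or infinite run of the program such that, until it halts, the active histories of length $t$ form its model and registers after $t$ steps. Every halting or infinite run arises in this way.
\end{lemma}

\begin{proof}
We use induction on $t$. The edge named by player~$i$ is constant on $i$-cells, and the players agree at each world. The current model is connected, so they name the same edge everywhere. The bits supplied by player~$i$ describe a union of $i$-cells, and all assertions hold because $\bot$ is avoided.

For an instruction other than a move, each active history has exactly one extension on which Nature does not deviate, namely the pause. It repeats the last observation, so the relations $\sim^i$ are unchanged. For a move, the players follow $\alpha$, and the active extensions are the worlds of $K'$.

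Conversely, a run prescribes actions and controls that are constant on the cells of active histories. Extending them arbitrarily to the other observation sequences gives the required profile.
\end{proof}

\subsection{Proof of the characterisation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:tame}, (i) implies (iii) and (iv), and (iii) trivially implies (ii). Suppose that $G$ is wild. We show that (ii) and (iv) fail.

Given a Turing machine $\mathcal M$, consider the following safe program. It makes any number of moves. It then simulates $\mathcal M$ on the blank tape, within the space available on the current model, and halts if $\mathcal M$ does. Since the program can reach arbitrarily large models, it has a halting run if, and only if, $\mathcal M$ halts.

Take the automaton of Section~\ref{sec:spec} as a reachability specification. A halting run gives a solution, by Lemma~\ref{lem:runs}. Conversely, a solution avoids $\bot$ and so gives a run. If this run were infinite, K\"onig's lemma would yield a play that stays active forever and is therefore losing. So a solution exists if, and only if, $\mathcal M$ halts. The specification is computable from $\mathcal M$, as $G$ and $c$ are fixed. Hence the problem in (ii) is $\Sigma^0_1$-hard. It belongs to $\Sigma^0_1$ because, again by K\"onig's lemma, any solution reaches the target within a bounded number of rounds.

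For (iv), consider the directed graph whose vertices are the isomorphism types of connected $c$-rigid models, with an edge for each possible step of a scenario. It is finitely branching, and infinitely many vertices are reachable from $K_0$. So it has an infinite simple path from $K_0$. This gives an infinite scenario of $c$-rigid models whose sizes tend to infinity.

Now use a safe program with an additional register $J$, initially empty. Each move also proposes a new content for $J$, which is checked to have the same cardinality as the old one. Between moves, the program may \emph{increment}: it adds a new world to $J$, runs through all nodes with $\Pi$, and passes a marked location. Let the automaton accept if it reaches $\top$ or passes the mark infinitely often. As above, solutions correspond to runs with infinitely many increments. Such a run exists: follow the infinite scenario, and increment whenever the current and all later models have more than $|J|$ worlds.

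Suppose that there is a finite-state solution, and consider the active histories at the start of an increment. If two of them agree on the automaton state and on the memory states of all players, they continue to agree while Nature pauses. No register separates them during the increment. But every world appears there as a singleton. So the number of worlds is bounded by the number of combinations of these states. This is impossible, since $|J|$ grows without bound.
\end{proof}

\section{Limits of the Characterisation}

\subsection{Deciding tameness}

Information forks can be detected effectively. For game graphs, no such test exists. We use the theorem of \citet{Gil18}, also obtained by \citet{BaM20}, that it is undecidable whether the permutation of $\Sigma^*$ computed by a given invertible Mealy machine has finite order.

\begin{theorem}
It is undecidable whether a two-player game graph is tame. It is also undecidable whether reachability synthesis over a given two-player graph with pauses is decidable.
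\end{theorem}

\begin{proof}
Let $g$ be the permutation computed by an invertible Mealy machine. We build a graph $G$ with trivial actions. Nature secretly selects a mode $\mu\in\{0,1\}$ and then spells a word $u$. Player~1 observes $u$. Player~2 observes $u$ in mode~$0$ and $g(u)$ in mode~$1$. The positions store the mode, the state of the machine, and the last two observations.

The nontrivial histories are the pairs $(\mu,u)$, and the cells are the sets $\{(0,u),(1,u)\}$ and $\{(1,u),(0,g(u))\}$. So the connected components are the sets $\{0,1\}\times O$, for orbits $O$ of $g$. If $g$ has finite order, their size is bounded and $G$ is tame.

Otherwise there are arbitrarily large orbits. Truncating the words of an orbit gives an orbit, so each component ends a scenario of components. Colour the histories by their mode. A colour-preserving endomorphism that sends $(0,u)$ to $(0,u')$ must send $(1,u)$ to $(1,u')$ and $(0,g(u))$ to $(0,g(u'))$. It is therefore bijective. So the components are $2$-rigid, and $G$ is wild.

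The second statement follows by applying Theorem~\ref{thm:main} to $G^\circ$.
\end{proof}

\subsection{Hidden liveness conditions}

Theorem~\ref{thm:tame} permits hidden B\"uchi conditions, but requires all other liveness conditions to be observable. We show that it does not extend to all $\omega$-regular specifications.

Let $G^*$ be the two-player graph with trivial actions, initial position $m_0$, and the following positions.
\[
\begin{array}{c|c|c|l}
\text{position}&\beta^1&\beta^2&\text{successors}\\\hline
m_0&0&0&m_0,\ m_1,\ t_1\\
m_1&1&0&m_0,\ m_1,\ t_1\\
t_1&1&1&t_0\\
t_0&0&0&t_0
\end{array}
\]
Thus player~1 observes an arbitrary sequence of bits. Player~2 observes only zeros, except that he may see the very last $1$ of player~1.

This graph is tame. Each cell of player~1 meets at most one cell of player~2 besides the one for the all-zero observation. Deleting the latter leaves disjoint stars of cells. So chains have at most seven cells, and Lemma~\ref{lem:chains} applies.

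\begin{theorem}\label{thm:hidden}
Synthesis over the tame graph $G^*$ is undecidable for $\omega$-regular specifications.
\end{theorem}

The same holds over $(G^*)^\circ$, since a specification can declare all plays with a pause to be winning. In the proof, the players may copy a configuration incorrectly, but only finitely often. This resembles the undecidability arguments for lossy counter machines \citep{May03}.

\begin{lemma}\label{lem:rows}
Let $L_0,L_1,\dots$ be disjoint nonempty finite linear orders, and let $f$ map each $L_k$ into $L_{k+1}$. Consider sequences $r_k\in L_k$, defined for all large $k$. Call such a sequence \emph{drifting} if $r_{k+1}\ne f(r_k)$ infinitely often, and either $r_{k+1}\ge f(r_k)$ for all large $k$ or $r_{k+1}\le f(r_k)$ for all large $k$. If no sequence is drifting, then $f$ is an order isomorphism from $L_k$ to $L_{k+1}$ for all large $k$.
\end{lemma}

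\begin{proof}
Let $x_k=\max L_k$. This sequence is not drifting, so $f(x_k)=x_{k+1}$ for all large $k$. Suppose that for infinitely many $k$ some $y_k<x_k$ also has $f(y_k)=x_{k+1}$. Replacing $x_k$ by $y_k$ at these indices gives a drifting sequence. So, for large $k$, the maximum and only the maximum is mapped to the maximum.

Discard finitely many orders and remove the maxima from the others. The remaining sets are closed under $f$. They are either all empty, or nonempty from some index on, in which case we repeat the argument. If this never ends, we obtain sequences $x^1>x^2>\cdots$, each following $f$ from some index on. Switching successively from $x^j$ to $x^{j+1}$, at sufficiently late indices, gives a drifting sequence. Hence the process ends after some number $m$ of steps. For large $k$ we then have $L_k=\{x^1_k>\dots>x^m_k\}$ and $f(x^j_k)=x^j_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hidden}]
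Let $\mathcal M$ be a deterministic Turing machine. Each player has a control bit by which he can \emph{report}. Player~2 also emits an upper letter, a lower letter, and a flag that divides the rounds into \emph{rows}. A round is \emph{marked} if player~1 observes $1$ at its end. A \emph{main} play is one that never enters $t_1$. Player~2 behaves identically in all main plays, so they share their rows and letters. The winning condition has four parts, each of them $\omega$-regular.
\begin{enumerate}[(a)]
\item In a main play there are infinitely many rows. The upper word of each row is a configuration of $\mathcal M$, and the lower word is its successor on a tape of the same length. If the upper word is halting, the lower word is instead the initial configuration on a blank tape. Such restarts occur infinitely often.

\item After a play has entered $t_1$, the two players report in the same rounds.

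\item In a main play with exactly one marked round $r$, player~1 reports after $r$. His first such report falls in the next row, in a round whose upper letter is the lower letter of $r$.

\item Let $r<r'$ be consecutive marked rounds. Call $r'$ \emph{early} if player~1 does not report in $(r,r']$, and \emph{late} if he reports in $(r,r')$. In a main play where almost every row has exactly one marked round, there are infinitely many early rounds if, and only if, there are infinitely many late ones.
\end{enumerate}

Suppose that $\mathcal M$ halts within $m$ cells. Player~2 writes the computation over and over in rows of length $m$. Each player reports exactly $m$ rounds after the last $1$ he has observed. Then (a)--(c) hold. With one mark per row, a marked round is early if it lies in an earlier column than the preceding one, and late if it lies in a later column. There are only $m$ columns, so (d) holds too.

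Conversely, take any solution. Let $L_k$ be the set of rounds in row $k$, and let $f(r)$ be the round of the report required by (c). Consider a history of a main play whose last marked round is $r$. Player~1 cannot distinguish it from a history that entered $t_1$ in round $r$. On that history, player~2 has observed a single $1$, in round $r$. By (b), the reports of player~1 up to the next mark therefore depend only on $r$, and not on earlier marks. So in every main play, the mark $r'$ following $r$ is early exactly if $r'<f(r)$, and late exactly if $r'>f(r)$.

Nature can mark any sequence of rounds, so (d) says that no sequence is drifting. By Lemma~\ref{lem:rows} and (c), the upper word of almost every row equals the lower word of the preceding row. Two sufficiently late consecutive restarts then enclose a halting computation of $\mathcal M$ from the blank tape.
\end{proof}

\section{Discussion}

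For game graphs with pauses, three properties coincide: synthesis is decidable, finite memory suffices, and rigid epistemic models remain bounded. A hierarchy is one reason for this boundedness. The converse direction shows that on such graphs every other decidable pattern of information must have the same effect, whatever algorithm is used to solve it.

Three questions remain open. The first is whether pauses are needed for the converse. Our programs certify each move before it is made, which takes time. On a graph without pauses, the model may change before the verification ends.

The second concerns safety specifications. They are decidable on tame graphs, but our undecidability proof uses reachability to prevent the players from stalling. We do not know whether they are undecidable on every wild graph with pauses.

The third is the frontier for arbitrary hidden $\omega$-regular conditions. On graphs with pauses, Theorem~\ref{thm:main} shows that tameness is necessary, and Theorem~\ref{thm:hidden} shows that it is not sufficient. In $G^*$, the presence of a second player forces the first to forget all but his latest signal. A characterisation for these conditions will have to account for such forced forgetting, as well as for the growth of uncertainty.

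\end{document}
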